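\documentclass[10pt]{amsart}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=\textup{(\alph*)}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\oh}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\td}{\mathrm{td}}
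\newcommand{\DT}{\mathsf{DT}}
\newcommand{\PT}{\mathsf{PT}}
\newcommand{\GV}{\mathsf{GV}}
\newcommand{\gmax}{g_{\max}}

\begin{document}

\title{Castelnuovo bound and Macaulay's theorem for projective varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C05 (Primary); 14H50, 14N35, 13D40 (Secondary)}
\keywords{Castelnuovo bound, Hilbert polynomials, Macaulay's theorem, Gopakumar--Vafa invariants, Donaldson--Thomas invariants.}

\begin{abstract}
A Castelnuovo bound limits the genus of all one-dimensional subschemes of given degree in a fixed variety. Motivated by a conjecture from physics, such bounds have recently been proved for 3-folds of Picard number one.

We determine the Castelnuovo bound of every polarised projective variety, with no restriction on the dimension, singularities, Picard number or characteristic. For large degree the maximal genus is exactly a quadratic quasi-polynomial, governed by the surfaces of least degree. This is the first case of an asymptotic extension of Macaulay's classification of Hilbert polynomials from projective space to all varieties: once the higher coefficients are fixed, two consecutive coefficients are eventually subject only to congruences and one quadratic inequality. As applications, we obtain vanishing theorems for curve-counting invariants of Calabi--Yau 3-folds and surface-counting invariants of Calabi--Yau 4-folds, of any Picard number.

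The proof combines slope stability of structure sheaves with Gotzmann's persistence theorem. It uses no stability conditions on derived categories.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

How large can the genus of a curve of given degree be in a given projective variety? For integral curves in projective space, this is the subject of the theory of Castelnuovo and Halphen \cite{GP,CCD}. Enumerative geometry asks the question for all one-dimensional subschemes, because the answer tells which Hilbert schemes and moduli spaces of stable pairs are empty. The best known instance arose from the computation of higher genus Gromov--Witten invariants in \cite{HKQ}.

\begin{conjecture}[Castelnuovo bound conjecture]\label{conj}
Let $X$ be a Calabi--Yau 3-fold of Picard number one with ample generator $H$. A one-dimensional closed subscheme of $X$ of degree $d$ has arithmetic genus at most $\frac{1}{2H^3}d^2+\frac12d+1$.
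\end{conjecture}

This follows from the Bayer--Macr\`i--Toda inequality whenever that inequality holds \cite{LR,AFKPS}. Liu \cite{Liu} found the correct quadratic term unconditionally, for all factorial 3-folds of Picard number one with isolated singularities. Di Gennaro, Rapagnetta and Sabatino \cite{DRS} obtained the correct linear term when the hyperplane class generates the Picard group. Li, Liu, Perry and Zhao \cite{LLPZ} then proved Conjecture \ref{conj} up to an explicit additive constant, with a version for all smooth 3-folds of Picard number one. These proofs use tilt-stability, whose walls detect divisors containing the curve, and so they are tied to codimension two.

In this paper, we solve the problem in large degree for every projective variety.

\subsection{Bounds of the arithmetic genus}

The base field $\kk$ is algebraically closed, of any characteristic. Let $(X,H)$ be a polarised projective variety of dimension at least two. We write $\gmax^X(d)$ for the largest arithmetic genus of a one-dimensional closed subscheme of $X$ of $H$-degree $d$.

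\begin{theorem}[{Theorems \ref{thm-macaulay} and \ref{thm-cast}}]\label{intro-curves}
Let $\sigma$ be the least degree of a surface in $X$, and let $\pi$ be the largest sectional genus of a surface of degree $\sigma$ in $X$.
\begin{enumerate}
\item There is a constant $C$ such that in every degree
\[\gmax^X(d)\leq \frac{1}{2\sigma}d^2+\frac{2\pi-2-\sigma}{2\sigma}d+C.\]
The quadratic and linear coefficients are both optimal.
\item There is an integer $M>0$ with the following property. If a residue class modulo $M$ contains the degree of a one-dimensional subscheme, then every large $d$ in this class is such a degree, and
\[\gmax^X(d)=\frac{(d-\alpha)^2}{2\sigma}+\eta+1\]
for rational numbers $\alpha,\eta$ depending only on the class.
\end{enumerate}
\end{theorem}

Moreover, a Cohen--Macaulay curve of large degree whose genus is within a constant of the bound in (a) lies on a surface of degree $\sigma$ and sectional genus $\pi$. The linear term in (b) can really depend on the residue class (cf.~Remark \ref{rmk-example}).

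\subsection{Hilbert polynomials}

Theorem \ref{intro-curves} describes the linear polynomials that are Hilbert polynomials of subschemes of $X$. For $X=\PP^n$, Hilbert polynomials of every degree were classified by Macaulay in 1927 \cite{Mac}. In the form given in \cite{Har}, the Hilbert polynomials of proper subschemes of $\PP^n$ are
\[\sum_{i=0}^{n-1}\left[\binom{t+i}{i+1}-\binom{t+i-m_i}{i+1}\right],\qquad m_0\geq m_1\geq\dots\geq m_{n-1}\geq0,\quad m_i\in\ZZ.\]
When the coefficients of degree greater than $k$ are fixed, the condition $m_{k-1}\geq m_k$ is a quadratic inequality between the coefficients of $t^k$ and $t^{k-1}$. Macaulay's proof, like its extensions to special rings such as \cite{CL}, rests on lexicographic ideals. A general variety has no such ideals. Our main theorem shows that the shape of the answer survives nonetheless.

For a closed subscheme $Z\subset X$, write $\chi(\oh_Z(tH))=\sum_i a_i(Z)\,t^i/i!$.

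\begin{theorem}[{Theorem \ref{thm-macaulay}}]\label{intro-macaulay}
Let $(X,H)$ be a polarised projective variety, let $1\leq k<\dim X$, and let $\sigma$ be the least degree of a $(k+1)$-dimensional subvariety of $X$. Fix rational numbers $p_i$ for $i>k$, and set
\[\Sigma:=\{(a_k(Z),-a_{k-1}(Z))\mid Z\subsetneq X\text{ a closed subscheme with }a_i(Z)=p_i\text{ for all }i>k\}.\]
Then there is an integer $M>0$ with the following property. For each of the finitely many cosets $\fc$ of $M\ZZ^2$ in $\QQ^2$ that meet $\Sigma$, there are $\alpha,\eta\in\QQ$ such that for $(d,e)\in\fc$ with $d$ large,
\[(d,e)\in\Sigma\quad\Longleftrightarrow\quad e\leq\frac{(d-\alpha)^2}{2\sigma}+\eta.\]
\end{theorem}

The same statement holds for quotients of any torsion-free sheaf. When all $p_i$ vanish, we also determine the optimal linear term, and the subvarieties that carry the extremal subschemes (cf.~Theorem \ref{thm-cast}).

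\subsection{Vanishing of enumerative invariants}

Let $(X,H)$ be a polarised complex Calabi--Yau manifold of dimension $n$ and any Picard number. Let $\sigma$ be the least degree of a prime divisor, and let $\tau$ be the largest value of $S^2.H^{n-2}$ among prime divisors $S$ of degree $\sigma$.

\begin{corollary}[{Corollaries \ref{cor-cy3} and \ref{cor-cy4}}]
There is a constant $C$ such that:
\begin{enumerate}
\item if $n=3$, the Gopakumar--Vafa invariant $\GV_{g,\beta}$ vanishes for $g>\frac{d^2+\tau d}{2\sigma}+C$, where $d=\beta.H$;
\item if $n=4$, the moduli spaces of surfaces and pairs of \cite{BKP} with $\ch_2=\gamma$ and $\ch_3=\beta$ are empty for $\beta.H<-\frac{d^2+\tau d}{2\sigma}-C$, where $d=\gamma.H^2$.
\end{enumerate}
\end{corollary}

For 4-folds of Picard number one, (b) replaces the linear coefficient $\frac{H^4-5}{2}$ of \cite{Liu} by the optimal value $\frac12$, and does not require $H$ to be very ample. We also get a second vanishing range on 4-folds, which involves the Euler characteristic.

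\begin{remark}
We do not remove the additive constant that separates \cite{LLPZ} from Conjecture \ref{conj}. Our constants are not made explicit, and the meaning of ``$d$ large'' in Theorem \ref{intro-macaulay} depends on the numbers $p_i$. What is new is the treatment of arbitrary varieties and of subschemes of every dimension and codimension, together with the exact description of the boundary.
\end{remark}

\subsection{The method}

We describe the argument for a $k$-dimensional subscheme $Z$ of large degree $d$, with $-a_{k-1}(Z)$ of order $d^2$.

\medskip

\textbf{Step 1: Projection.} After passing to a quotient, we may assume that $\oh_Z$ is slope semistable. We project $Z$ finitely onto $\PP^k$. The Hilbert function of the generic fibre keeps growing for a long time, so Gotzmann's theorem puts a positive proportion of this fibre on a curve. The curve sweeps out a $(k+1)$-dimensional variety $S$. Semistability bounds the number of sections of the twists of $\oh_Z$, and this bounds the degree of $S$.

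\medskip

\textbf{Step 2: Induction.} Either $Z\subset S$, or we pass to the subsheaf $I_S\oh_Z$, which has smaller degree. The idea of repeatedly removing the part of a curve lying on a surface of small degree is taken from \cite{LR,Liu}; here Step 1 replaces wall-crossing as the source of $S$. The outcome is that the ideal of a nearly extremal subscheme has a very negative rank one quotient $L$ on a subvariety of least degree.

\medskip

\textbf{Step 3: Periodicity.} Replacing $L$ by $L(-1)$, as in a basic double link in liaison theory, moves the pair $(a_k,-a_{k-1})$ along a parabola. Step 2 shows that in each congruence class one such parabola is eventually the boundary.

\subsection*{Plan of the paper}

Section \ref{sec-slope} recalls slope stability and bounded families. Step 1 is carried out in Section \ref{sec-proj} and Step 2 in Section \ref{sec-bound}. In Section \ref{sec-hilb}, we prove Theorems \ref{intro-curves} and \ref{intro-macaulay}. Section \ref{sec-app} contains the applications.

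\subsection*{Notations and conventions}\leavevmode

\begin{itemize}
\item Varieties, subvarieties and surfaces are integral. Sheaves are coherent. The ideal sheaf of a closed subscheme $Z$ is $I_Z$.
\item For a sheaf $F$ on a polarised projective scheme $(X,H)$ of dimension $n$, we write
\[P_F(t):=\chi(F(tH))=\sum_i a_i(F)\frac{t^i}{i!}.\]
The $a_i$ are additive and take values in $\frac1{n!}\ZZ$. If $\dim F\leq r$, then $a_r(F)$ is a non-negative integer, which is zero exactly when $\dim F<r$. Invariants of a subscheme are those of its structure sheaf.
\item $T_r(F)$ is the largest subsheaf of $F$ of dimension at most $r$.
\item The sectional genus $\pi$ of a surface $S$ of degree $s$ is defined by $a_1(S)=\frac s2+1-\pi$.
\item Constants implicit in $O(\cdot)$ depend only on the data fixed in the statement being proved, never on the individual quotient or subscheme.
\end{itemize}

\section{Slope stability}\label{sec-slope}

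In Sections \ref{sec-slope}--\ref{sec-hilb}, we fix a polarised projective scheme $(X,H)$ of dimension $n$ and an integer $1\leq k<n$. We denote by $\sigma$ the least degree of a $(k+1)$-dimensional subvariety of $X$, and set
\[d(F):=a_k(F),\qquad e(F):=-a_{k-1}(F).\]
For $k=1$ and a one-dimensional subscheme of genus $g$, we have $e=g-1$.

Replacing $H$ by $mH$ multiplies $a_i$ by $m^i$ and $\sigma$ by $m^{k+1}$. Thus $e$ and $d^2/\sigma$ are both multiplied by $m^{k-1}$, and our theorems for $mH$ imply those for $H$. \emph{We therefore assume in these sections that $H$ is very ample}, and embed $X\subset\PP^N$ with $\oh_X(1)=\oh_X(H)$.

\subsection{Slopes}

The \emph{slope} of a sheaf $F$ of dimension $r\geq1$ is $\mu(F):=a_{r-1}(F)/a_r(F)$. It satisfies $\mu(F(j))=\mu(F)+j$. We call $F$ \emph{semistable} if it is pure and no non-zero subsheaf has larger slope. A pure sheaf has a Harder--Narasimhan filtration with semistable factors \cite[Section 1.6]{HL}. Hence every sheaf $F$ of dimension $r$ has an $r$-dimensional semistable quotient of slope at most $\mu(F)$. A torsion-free sheaf of rank one on a subvariety is semistable.

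If $\dim F=k$, then $e(F)=-\mu(F)d(F)$. If $\dim F<k$, then $d(F)=0$ and $e(F)\leq0$. In both cases,
\begin{equation}\label{eq-twist}
e(F(-b))=e(F)+b\,d(F).
\end{equation}
For a sheaf $A$ of dimension $k+1$, we define
\[\Theta(A):=a_{k-1}(A)-\frac{a_k(A)^2}{2a_{k+1}(A)}.\]
Expanding $P_A(t+j)$ shows that $\Theta(A(j))=\Theta(A)$.

For a torsion-free sheaf $V$ on $\PP^r$, we write $\bar\mu(V):=c_1(V)/\operatorname{rk}(V)=\mu(V)-\frac{r+1}2$.

\subsection{Bounded families}

We use the following results of Grothendieck.

\begin{proposition}[{\cite[Sections 1 and 2, in particular Th\'eor\`emes 2.1 and 2.2]{Gro}}]\label{prop-gro}\leavevmode
\begin{enumerate}
\item The members of a bounded family of sheaves on $X$ have finitely many Hilbert polynomials, and are quotients of one sheaf $\oh_X(-b)^{\oplus w}$ with $b,w\geq1$. Kernels, images and cokernels of maps between members of bounded families form bounded families.
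\item The subvarieties of $X$ of bounded degree form a bounded family.
\item Let $r\geq1$, and consider a set of quotients $F$ of a fixed sheaf such that $a_i(F)$ is bounded for all $i\geq r$. Then the sheaves $F/T_r(F)$ form a bounded family, and $a_{r-1}(F)$ is bounded below.
\end{enumerate}
\end{proposition}

In particular, if a sheaf $F$ and a subvariety $S$ vary in bounded families, so do $T_r(F)$ and $I_SF$.

\section{Projection}\label{sec-proj}

The goal of this section is Proposition \ref{prop-conc}, which produces a subvariety of bounded degree from a subscheme of very negative slope.

\subsection{Projection of semistable sheaves}

Let $A$ be a pure sheaf of dimension $r\geq1$ on $\PP^N$. Choose coordinates $y_0,\dots,y_r,z_1,\dots,z_{N-r}$ such that $\Lambda=\{y_0=\dots=y_r=0\}$ misses the support of $A$, and let $\rho\colon\PP^N\setminus\Lambda\to\PP^r$ be the projection. Then $V:=\rho_*A$ is torsion-free of rank $m=a_r(A)$, and $P_V=P_A$. Part (a) of the next lemma is the usual argument of Le Potier and Simpson (cf.~\cite[Section 3.3]{HL}).

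\begin{lemma}\label{lem-gap}
Assume that $A$ is semistable.
\begin{enumerate}
\item Every Harder--Narasimhan slope of $V$ differs from $\mu(A)$ by at most $m-1$.
\item If $r=k+1$, then $\Theta(A)\leq m^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
The subsheaves of $A$ correspond to the subsheaves of $V$ preserved by the maps $z_i\colon V\to V(1)$. Suppose two consecutive Harder--Narasimhan slopes of $V$ differ by more than one, and let $V'$ be the corresponding step of the filtration. Then $\operatorname{Hom}(V',(V/V')(1))=0$, so $V'$ comes from a destabilising subsheaf of $A$. This is impossible. As there are at most $m$ factors, (a) follows.

For (b), let $V_i$ be the factors, of ranks $m_i$ and slopes $\mu_i$. Bogomolov's inequality $\ch_2\leq c_1^2/(2\operatorname{rk})$ holds for semistable torsion-free sheaves on projective space in every characteristic, since these sheaves are strongly semistable \cite[Sections 2 and 3]{Lan}. By Riemann--Roch,
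\[\Theta(V_i)=\ch_2(V_i)-\frac{c_1(V_i)^2}{2m_i}-\frac{(k+2)m_i}{24}\leq0.\]
Therefore $\Theta(A)=\sum_i\Theta(V_i)+\frac12\sum_im_i(\mu_i-\mu(A))^2\leq m^3$ by (a).
\end{proof}

We also need a bound on sections. Sharper estimates are due to Le Potier, Simpson and Langer \cite{Lan2}, but the following one is enough and has a short proof.

\begin{lemma}\label{lem-h0}
Let $V$ be a torsion-free sheaf of rank $m$ on $\PP^r$, all of whose non-zero subsheaves have $\bar\mu\leq\nu$, where $\nu>0$. Then $h^0(V)\leq2m(2\nu+1)^r$.
\end{lemma}

\begin{proof}
We work on the open set $U$ where $V$ is locally free, whose complement has codimension at least two. For $j\gg0$, the Taylor map from $H^0(V)\otimes\oh_U$ to the bundle of principal parts of order $j$ of $V$ is injective, since it is so on the fibre at one point. The filtration by order of vanishing induces a filtration of $H^0(V)\otimes\oh_U$ with factors $W_i\subset V\otimes\operatorname{Sym}^i\Omega$. Let $w_i$ be the rank of $W_i$.

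By the Euler sequence, $\operatorname{Sym}^i\Omega$ is a subbundle of a direct sum of copies of $\oh(-i)$. Hence
\[0=\sum_ic_1(W_i)\leq\sum_iw_i(\nu-i).\]
Since $\sum_iw_i=h^0(V)$, this gives $\sum_{i>2\nu}w_i\leq\frac12h^0(V)$. It follows that
\[h^0(V)\leq2\sum_{i\leq2\nu}w_i\leq 2m\sum_{i\leq2\nu}\operatorname{rk}\operatorname{Sym}^i\Omega\leq2m(2\nu+1)^r.\qedhere\]
\end{proof}

\subsection{Finite schemes}

We recall special cases of the theorems of Macaulay and Gotzmann \cite[Theorems 4.2.10 and 4.3.3]{BH}. Let $J$ be a homogeneous ideal in a polynomial ring $R$ over a field, and assume that $\dim(R/J)_j=s\leq j$. Then $\dim(R/J)_{j+1}\leq s$. If equality holds and $J$ is generated in degrees at most $j$, then $\dim(R/J)_i=s$ for all $i\geq j$.

Let $\KK$ be a field and $\Gamma\subset\Aff^c_\KK$ a finite subscheme. Let $h(j)$ be the dimension of the image in $\oh_\Gamma$ of the polynomials of degree at most $j$, and set $\Delta h(j):=h(j)-h(j-1)$. The next lemma is a version, for non-reduced schemes, of a result of Bigatti, Geramita and Migliore \cite{BGM}.

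\begin{lemma}\label{lem-points}
Assume that $\Delta h(j)=\Delta h(j+1)=s$ with $1\leq s\leq j$. Then there is a purely one-dimensional closed subscheme $B\subset\Aff^c_\KK$ of degree $s$, without embedded points, such that
\begin{enumerate}
\item every polynomial of degree at most $j$ that vanishes on $\Gamma$ vanishes on $B$, and
\item $\dim_\KK\oh_{\Gamma\cap B}\geq j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I\subset R=\KK[z_0,\dots,z_c]$ be the saturated ideal of $\Gamma\subset\PP^c_\KK$, where $z_0=0$ is the hyperplane at infinity. Bars denote images modulo $z_0$. As $z_0$ is a non-zero-divisor on $R/I$, the Hilbert function of $\bar R/\bar I$ is $\Delta h$. Let $J\subset I$ be the ideal generated by the elements of $I$ of degree at most $j$.

We have $\bar J_j=\bar I_j$ and $\bar J_{j+1}\subset\bar I_{j+1}$. By the theorems just recalled, $\dim(\bar R/\bar J)_i=s$ for all $i\geq j$. So $\bar J$ defines a finite scheme of length $s$. The saturated ideal of such a scheme is $s$-regular and has codimension $s$ in each degree $\geq s-1$. Hence $\bar J$ agrees with its saturation in degrees $\geq j$, and $\operatorname{reg}(\bar R/\bar J)\leq j-1$.

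We claim that $z_0$ is a non-zero-divisor on $R/J$. The kernel of $J/z_0J\to\bar J$ is $((J:z_0)/J)(-1)$. It is a quotient of the module of relations among generators of $\bar J$ of degree at most $j$. By the regularity bound, this module is generated in degrees at most $j+1$. So $(J:z_0)/J$ is generated in degrees at most $j$. In those degrees it vanishes, because $J:z_0\subset I:z_0=I$. This proves the claim.

It follows that $\operatorname{reg}(R/J)\leq j-1$, and that $B':=\operatorname{Proj}(R/J)$ has dimension one, degree $s$, and no associated point at infinity. Moreover,
\[H^0(\oh_{B'}(j))=(R/J)_j=(R/I)_j\]
injects into $H^0(\oh_\Gamma(j))$. Let $T=T_0(\oh_{B'})$, let $B''\subset B'$ be defined by $T$, and let $B$ be the affine part of $B''$. Then (a) is clear. Dividing by $H^0(T(j))$, we see that $H^0(\oh_{B''}(j))$ injects into $H^0(\oh_{\Gamma\cap B}(j))$. Some affine coordinate is transcendental over $\KK$ on a component of $B$, and its powers show that $h^0(\oh_{B''}(j))\geq j+1$. This gives (b).
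\end{proof}

\subsection{Subvarieties of bounded degree}

\begin{proposition}\label{prop-conc}
For every $0<\epsilon\leq1$ there are positive constants $D,\delta,d_0$ with the following property. Let $d\geq d_0$, and let $Z\subset X$ be a $k$-dimensional closed subscheme such that $\oh_Z$ is semistable, $d(Z)\leq d$ and $\mu(\oh_Z)\leq-\epsilon d$. Then there is a $(k+1)$-dimensional subvariety $S\subset X$ of degree at most $D$ with
\[d(Z\cap S)\geq\delta d.\]
\end{proposition}

\begin{proof}
Set $s_0:=\lceil8/\epsilon\rceil$, and fix an integer $D>2\cdot3^k(k+1)!\,(8/\epsilon)^{k+1}$. We take $d$ large throughout. Project $Z$ to $\PP^k$ as above, and let $V=\rho_*\oh_Z$, of rank $m=d(Z)\leq d$. Let $\KK$ be the function field of $\PP^k$. The generic fibre of $\rho$ is $\Aff^{N-k}_\KK$, with coordinates $z_i/y_0$. It meets $Z$ in a finite scheme $\Gamma$ with $\dim_\KK\oh_\Gamma=m$.

\medskip

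\textbf{Step 1.} \emph{Lemma \ref{lem-points} applies to $\Gamma$, with $s\leq s_0$ and $\epsilon d/4\leq j\leq\epsilon d$.}

If $h(j)=m$, then suitable monomials in the $z_i$ give a subsheaf $\bigoplus_{l=1}^m\oh(-j_l)\subset V$ with all $j_l\leq j$, and so $\bar\mu(V)\geq-j$. As $\bar\mu(V)<-\epsilon d$, we get $h(j)<m$ for $j\leq\epsilon d$. Since $\Delta h$ is the Hilbert function of a standard graded algebra, it stays zero once it vanishes. Hence $\Delta h(j)\geq1$ for $0\leq j\leq\epsilon d$.

The interval $[\epsilon d/4,\epsilon d/2]$ contains at least $\epsilon d/8$ integers, and $\sum_j\Delta h(j)\leq d$. So it contains an integer $j_0$ with $\Delta h(j_0)\leq s_0\leq j_0$. By Macaulay's theorem, $\Delta h$ is non-increasing from $j_0$ on. Its values at $j_0,\dots,j_0+s_0$ lie in $[1,s_0]$, so two consecutive ones agree. This proves Step 1.

\medskip

Let $B$ be the curve given by Lemma \ref{lem-points}. Let $S_1,\dots,S_l\subset\PP^N$ be the closures of its reduced components, each repeated according to its multiplicity in $B$. These are $(k+1)$-dimensional subvarieties, and $l\leq s_0$.

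\medskip

\textbf{Step 2.} \emph{Each $S_i$ has degree at most $D$.}

By Lemma \ref{lem-points}(a), every form of degree $j$ that vanishes on $Z$ vanishes on $S_i$. By Lemma \ref{lem-gap}(a), the non-zero subsheaves of $V(j)$ have $\bar\mu\leq\bar\mu(V)+j+m-1\leq d$. So Lemma \ref{lem-h0} bounds the Hilbert function of $S_i$:
\[h_{S_i}(j)\leq h^0(V(j))\leq2d(2d+1)^k\leq2\cdot3^kd^{k+1}.\]
Suppose that $\deg S_i>D$. A general linear projection maps $S_i$ birationally onto a hypersurface of the same degree in $\PP^{k+2}$. Comparing with the Hilbert function of this hypersurface, and using $j-D\geq\epsilon d/8$, we get
\[h_{S_i}(j)\geq\sum_{a=0}^{D-1}\binom{j-a+k+1}{k+1}\geq\frac{D}{(k+1)!}\Big(\frac{\epsilon d}{8}\Big)^{k+1}.\]
This contradicts the choice of $D$.

\medskip

\textbf{Step 3.} \emph{Some $S_i$ has the required properties.}

By Proposition \ref{prop-gro} for $\PP^N$, there is a constant $w$ such that the ideal sheaf of each $S_i$ is generated by $w$ forms. As $B$ has no embedded points, the product $I_{S_1}\cdots I_{S_l}$ annihilates $\oh_B$. The partial products define a filtration of $\oh_{\Gamma\cap B}$, whose $i$-th factor is an $\oh_{\Gamma\cap S_i}$-module with at most $w^{i-1}$ generators. Since $\dim_\KK\oh_{\Gamma\cap S_i}=d(Z\cap S_i)$, Lemma \ref{lem-points}(b) gives
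\[\frac{\epsilon d}4\leq s_0w^{s_0}\max_id(Z\cap S_i).\]
So one of them, say $S$, satisfies $d(Z\cap S)\geq\delta d$ with $\delta:=\epsilon/(4s_0w^{s_0})$.

Finally, let $X$ be cut out by forms of degree $q$. If one of them does not vanish on $S$, then $d(Z\cap S)\leq qD$, which is false for large $d$. Hence $S\subset X$.
\end{proof}

\section{Bounds of the genus}\label{sec-bound}

In this section, we bound $e$ in terms of $d$, and describe the quotients that come close to the bound.

\subsection{Quotients of dimension $k$}

We start with subschemes of a subvariety of bounded degree.

\begin{lemma}\label{lem-on-S}
Let $S\subset X$ be a $(k+1)$-dimensional subvariety of degree $s$, and let $Z\subset S$ be a $k$-dimensional closed subscheme of degree $d$, with ideal $L\subset\oh_S$. Then
\begin{equation}\label{eq-on-S}
e(Z)=\frac{d^2}{2s}-\mu(\oh_S)d+\Theta(L)-\Theta(\oh_S).
\end{equation}
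In particular, if $s$ is bounded, then $-\mu(\oh_Z)\leq\frac d{2\sigma}+O(1)$.
\end{lemma}

\begin{proof}
We have $a_{k+1}(L)=s$, $a_k(L)=a_k(S)-d$ and $e(Z)=a_{k-1}(L)-a_{k-1}(S)$. The formula follows from the definition of $\Theta$. For the second statement, note that $s\geq\sigma$, that $\Theta(L)\leq s^3$ by Lemma \ref{lem-gap}(b), and that $P_{\oh_S}$ ranges over a finite set.
\end{proof}

A quotient $F$ of $\oh_X(-b)^{\oplus w}$ is filtered by the images of the partial sums of the summands. The factors have the form $\oh_{Z_i}(-b)$ for closed subschemes $Z_1,\dots,Z_w\subset X$. If $\dim F\leq k$, then \eqref{eq-twist} gives
\begin{equation}\label{eq-cyclic}
d(F)=\sum_id(Z_i),\qquad e(F)=\sum_ie(Z_i)+b\,d(F).
\end{equation}

\begin{proposition}\label{prop-upper}
There is a constant $C_0\geq0$ such that every quotient $F$ of a sheaf $\oh_X(-b)^{\oplus w}$ with $\dim F\leq k$ satisfies
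\[e(F)\leq\frac{d(F)^2}{2\sigma}+(C_0+b)\,d(F).\]
\end{proposition}

\begin{proof}
By \eqref{eq-cyclic}, it suffices to prove that
\begin{equation}\label{eq-ind}
-\mu(\oh_Z)\leq\frac d{2\sigma}+C_0
\end{equation}
for every integer $d\geq1$ and every $k$-dimensional $Z\subset X$ with $d(Z)\leq d$.

Take $D,\delta,d_0$ from Proposition \ref{prop-conc} with $\epsilon=1/(2\sigma)$. Choose $b',w'$ such that $I_S$ is a quotient of $\oh_X(-b')^{\oplus w'}$ for all subvarieties $S$ of degree at most $D$. Enlarge $d_0$ so that $\delta d_0\geq2\sigma b'$. By Proposition \ref{prop-gro}(c) and Lemma \ref{lem-on-S}, we can choose $C_0\geq0$ such that \eqref{eq-ind} holds when $d<d_0$, and also when $Z$ lies on a $(k+1)$-dimensional subvariety of $X$ of degree at most $D$.

We argue by induction on $d\geq d_0$. Passing to a quotient, we may assume that $\oh_Z$ is semistable. We may also assume that $-\mu(\oh_Z)\geq d/(2\sigma)$. Let $S$ be given by Proposition \ref{prop-conc}. If $Z\subset S$, we are done. Otherwise $F':=I_S\oh_Z$ is a non-zero subsheaf of $\oh_Z$, so it has dimension $k$. It is a quotient of $\oh_X(-b')^{\oplus w'}$, and $d(F')\leq(1-\delta)d$. Semistability, \eqref{eq-cyclic} and the induction hypothesis give
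\[-\mu(\oh_Z)\leq-\mu(F')\leq\frac{(1-\delta)d}{2\sigma}+C_0+b'\leq\frac d{2\sigma}+C_0.\qedhere\]
\end{proof}

A quotient close to this bound lies almost entirely on one subvariety.

\begin{proposition}\label{prop-near}
Fix $b,w$ and $C_1$. Let $F$ be a $k$-dimensional quotient of $\oh_X(-b)^{\oplus w}$ such that $d=d(F)$ is large and $e(F)\geq\frac{d^2}{2\sigma}-C_1d$. Then there is a $(k+1)$-dimensional subvariety $S\subset X$ of degree $O(1)$ with $d(I_SF)=O(1)$.
\end{proposition}

\begin{proof}
Among the subschemes $Z_i$ in \eqref{eq-cyclic}, let $Z$ have the largest value of $d(Z_i)$. By Proposition \ref{prop-upper},
\[\frac{d^2}{2\sigma}-C_1d\leq\sum_i\frac{d(Z_i)^2}{2\sigma}+O(d)\leq\frac{d(Z)\,d}{2\sigma}+O(d).\]
So $d(Z)=d-O(1)$. The other $Z_i$ have bounded degree, and hence $e(Z_i)$ is bounded above for them. It follows that $-\mu(\oh_Z)\geq\frac d{2\sigma}-O(1)$. The same inequality holds for some semistable quotient $\oh_{Z'}$ of $\oh_Z$, and then Proposition \ref{prop-upper} gives $d(Z')=d-O(1)$.

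Apply Proposition \ref{prop-conc} to $Z'$ with $\epsilon=1/(4\sigma)$, and let $S$ be the resulting subvariety. If $I_S\oh_{Z'}\neq0$, then semistability and Proposition \ref{prop-upper} give
\[\frac d{2\sigma}-O(1)\leq-\mu(I_S\oh_{Z'})\leq\frac{(1-\delta)d}{2\sigma}+O(1),\]
which is impossible for large $d$. So $Z'\subset S$.

Thus there are subsheaves $F_2\subset F_1\subset F$ with $F_1/F_2\cong\oh_{Z'}(-b)$, such that $I_SF_1\subset F_2$ and $d(F_2)+d(F/F_1)=O(1)$. The sheaf $I_SF/I_SF_1$ is a quotient of $I_S\otimes(F/F_1)$, and $I_S$ has a bounded number of generators. Therefore $d(I_SF)=O(1)$.
\end{proof}

\subsection{Quotients of higher dimension}\label{subsec-higher}

Now fix a sheaf $E$ on $X$ and rational numbers $p_i$ for $i>k$. Let $\cQ$ be the set of quotients $Q=E/K$ with $a_i(Q)=p_i$ for all $i>k$. The sheaves $Q/T_k(Q)$ need not form a bounded family, as double planes of very negative sectional genus show. So we cannot reduce directly to quotients of dimension $k$. Instead we compare $K$ with a subsheaf from a bounded family.

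\begin{definition}
An \emph{approximation} of $K$ is a subsheaf $E'\subset E$ such that $T_k(E/E')=0$ and the sheaves
\[F:=(E'+K)/K,\qquad A:=(E'+K)/E'\]
satisfy $\dim F\leq k$ and $\dim A\leq k+1$.
\end{definition}

Here $F$ is a quotient of $E'$. The sheaf $A$ is a quotient of $K$, and is zero or pure of dimension $k+1$. We have
\begin{equation}\label{eq-approx}
P_Q=P_{E/E'}+P_F-P_A.
\end{equation}

\begin{lemma}\label{lem-approx}\leavevmode
\begin{enumerate}
\item The kernels of the quotients in $\cQ$ have approximations that form a bounded family.
\item Let $E'$ be an approximation of $K$ and $S$ a $(k+1)$-dimensional subvariety, both taken from bounded families. Then $K$ has an approximation $E''$, in a bounded family, with
\[d((E''+K)/K)\leq d(I_SF)+O(1).\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E_1\subset E$ be the preimage of $T_{k+1}(Q)$. By Proposition \ref{prop-gro}, the sheaves $E_1$ form a bounded family, and hence $a_{k+1}(T_{k+1}(Q))$ is bounded. Let $\mathfrak a$ be the product of the ideals of the $(k+1)$-dimensional components of the support of $T_{k+1}(Q)$, repeated according to multiplicity. The number and the degrees of the factors are bounded, and $\mathfrak aT_{k+1}(Q)$ has dimension at most $k$.

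Define $E'$ as the preimage in $E$ of $T_k(E/\mathfrak aE_1)$. These sheaves form a bounded family. The sheaf $F$ is an extension of a quotient of $E'/\mathfrak aE_1$ by $\mathfrak aT_{k+1}(Q)$, so $\dim F\leq k$. The sheaf $A$ is a subquotient of $E_1/\mathfrak aE_1$, so $\dim A\leq k+1$. This proves (a).

For (b), let $E''$ be the preimage of $T_k(E/I_SE')$. Then $(E''+K)/K$ is an extension of a quotient of $T_k(E/I_SE')$ by $I_SF$. This gives the bounds on its dimension and degree. The sheaf $(E''+K)/E''$ is a quotient of $K/(K\cap I_SE')$. The latter is an extension of $A$ by a subsheaf of $E'/I_SE'$, so it has dimension at most $k+1$.
\end{proof}

\begin{theorem}\label{thm-structure}\leavevmode
\begin{enumerate}
\item There is a constant $C$ such that $e(Q)\leq\frac{d(Q)^2}{2\sigma}+C(|d(Q)|+1)$ for all $Q\in\cQ$.
\item For every $C_1$ there is a constant $C_2$ with the following property. Let $Q=E/K\in\cQ$ satisfy $d=d(Q)\geq C_2$ and $e(Q)\geq\frac{d^2}{2\sigma}-C_1d$. Then $K$ has a quotient $L$ that is torsion-free of rank one on a $(k+1)$-dimensional subvariety of degree $\sigma$, with
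\[|d+a_k(L)|\leq C_2.\]
\end{enumerate}
\end{theorem}

\begin{proof}
Choose approximations $E'$ in a bounded family. We first estimate the coefficients of $A$. As $A\subset T_{k+1}(E/E')$, the number $a_{k+1}(A)$ is bounded. Applying Proposition \ref{prop-gro}(c) to the quotients of $E/E'$ by subsheaves of $A$, we find a constant $\mu_0\geq0$ such that all non-zero subsheaves of $A$ have slope at most $\mu_0$.

Let $A_1,\dots,A_l$ be the Harder--Narasimhan factors of $A$. Set $m_i:=a_{k+1}(A_i)$, so that $m_i\geq\sigma$. Write $\mu(A_i)=\mu_0-x_i$ with $0\leq x_1<\dots<x_l$, and put
\[x:=x_l,\qquad u:=\sum_im_ix_i,\qquad f:=d(F).\]
If $A=0$, we put $x=u=0$. Then $\sigma x\leq u$ and $a_k(A)=-u+O(1)$. By Lemma \ref{lem-gap}(b),
\[a_{k-1}(A)=\sum_i\Big(\Theta(A_i)+\frac{m_i}2(\mu_0-x_i)^2\Big)\leq\frac{xu}2+O(1).\]
With $d=d(Q)$, equation \eqref{eq-approx} and Proposition \ref{prop-upper} now give
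\begin{equation}\label{eq-main}
d=f+u+O(1),\qquad e(Q)\leq e(F)+\frac{xu}2+O(1)\leq\frac{f^2+u^2}{2\sigma}+O(f+1).
\end{equation}
Since $f,u\geq0$, this proves (a).

Assume the hypothesis of (b), with $d$ large. Then \eqref{eq-main} gives $fu=O(d)$, so the smaller of $f$ and $u$ is bounded. Suppose that $u$ is the smaller one. Then $f=d+O(1)$ and $e(F)\geq\frac{f^2}{2\sigma}-O(f)$. Proposition \ref{prop-near} gives a subvariety $S$ of bounded degree with $d(I_SF)=O(1)$. By Lemma \ref{lem-approx}(b), we can replace $E'$ by an approximation, from another bounded family, for which $f$ is bounded. The estimates \eqref{eq-main} hold for this family as well.

So in either case we may assume that $f=O(1)$. Then $e(F)$ is bounded above, $u=d+O(1)$, and $\frac{xu}2\geq\frac{d^2}{2\sigma}-O(d)$. Hence
\[\frac d\sigma-O(1)\leq x\leq\frac u{m_l}=\frac{d+O(1)}{m_l}.\]
As $m_l\geq\sigma$ is an integer and $d$ is large, we get $m_l=\sigma$ and $\sigma x=d+O(1)$.

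Put $L:=A_l$. It is a quotient of $K$, and $a_k(L)=\sigma(\mu_0-x)=-d+O(1)$. By the minimality of $\sigma$, the support of $L$ is a single subvariety of degree $\sigma$, and $L$ has length one at its generic point. Since $L$ is pure, it is a torsion-free sheaf of rank one on this subvariety.
\end{proof}

\section{Hilbert polynomials}\label{sec-hilb}

We keep the notation $E$, $p_i$ and $\cQ$ of Section \ref{subsec-higher}.

\subsection{Marked quotients}

\begin{definition}
A \emph{marking} of $Q=E/K\in\cQ$ is a surjection $K\to L$, where $L$ is torsion-free of rank one on a $(k+1)$-dimensional subvariety $S\subset X$ of degree $\sigma$. Given a marking, we put $G:=E/\ker(K\to L)$ and
\[\alpha:=a_k(G),\qquad\eta:=\Theta(L)-a_{k-1}(G).\]
\end{definition}

There is an exact sequence $0\to L\to G\to Q\to0$. In particular $\alpha=d(Q)+a_k(L)$. So Theorem \ref{thm-structure}(b) says that nearly extremal quotients of large degree have markings with $\alpha$ bounded.

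\begin{lemma}\label{lem-mark}\leavevmode
\begin{enumerate}
\item Every marked quotient satisfies $e(Q)=\frac{(d(Q)-\alpha)^2}{2\sigma}+\eta$.
\item The numbers $\alpha$ and $\eta$ have bounded denominators, and $\alpha$ is bounded below. On any set of marked quotients where $\alpha$ is bounded above, so is $\eta$.
\item If there is a marked quotient with invariants $(d,\alpha,\eta)$, then there is one with invariants $(d+i\sigma,\ \alpha,\ \eta-j\cdot\sigma!)$ for all integers $i,j\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $e(Q)=a_{k-1}(L)-a_{k-1}(G)$ and $a_k(L)=\alpha-d(Q)$, which gives (a).

The sheaves $G$ are quotients of $E$ with fixed coefficients $a_i$ for $i>k$. By Proposition \ref{prop-gro}(c), $a_k(G)$ is bounded below, and $a_{k-1}(G)$ is bounded below whenever $a_k(G)$ is bounded. Since $\Theta(L)\leq\sigma^3$ and all $a_i$ lie in $\frac1{n!}\ZZ$, we get (b).

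For (c), let $L'\subset L$ be a non-zero subsheaf and $K'\subset K$ its preimage. As $\dim L/L'\leq k$, the quotient $E/K'$ belongs to $\cQ$. It is marked by $K'\to L'$, with the same sheaf $G$. We make two choices of $L'$.

First, let $L'\cong L(-1)$ be the image of multiplication by a linear form not vanishing on $S$. This adds $\sigma$ to $d$ and preserves $\alpha$ and $\eta$.

Second, let $T$ be a reduced component of the intersection of $S$ with two general hyperplanes. Then $\dim T=k-1$ and $\deg T\leq\sigma$. The sheaf $L\otimes\oh_T$ has positive rank on $T$, so $L$ surjects onto a torsion-free sheaf of rank one on $T$. Taking $L'$ to be the kernel preserves $d$ and $\alpha$, and lowers $\eta$ by $\deg T$.

Both operations can be repeated, with the same $T$. As $\deg T$ divides $\sigma!$, this proves (c).
\end{proof}

\subsection{Macaulay's theorem}

\begin{theorem}\label{thm-macaulay}
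Assume that $X$ is a variety and $E$ is torsion-free. Let $\Sigma$ be the set of pairs $(d(Q),e(Q))$ for $Q=E/K\in\cQ$ with $K\neq0$. Then there is an integer $M>0$ such that:
\begin{enumerate}
\item For each coset $\fc$ of $M\ZZ^2$ that meets $\Sigma$, there are $\alpha,\eta\in\QQ$ such that a point $(d,e)\in\fc$ with $d$ large lies in $\Sigma$ if and only if $e\leq\frac{(d-\alpha)^2}{2\sigma}+\eta$.
\item For each class modulo $M$ that contains the first coordinate of a point of $\Sigma$, there are $\alpha,\eta\in\QQ$ such that for all large $d$ in this class,
\[\max\{e\mid(d,e)\in\Sigma\}=\frac{(d-\alpha)^2}{2\sigma}+\eta.\]
\end{enumerate}
In both cases, $\alpha$ and $\eta$ are the invariants of a marked quotient.
\end{theorem}

\begin{proof}
Every quotient under consideration has a marking. Indeed, $K$ has support $X$, so $K\otimes\oh_S$ has positive rank on any subvariety $S$.

Put $M':=\sigma!$, $t_0:=2\cdot n!\cdot M'$ and $M:=\sigma t_0$. We work with the cosets $\fc$ of the lattice $M\ZZ\times M'\ZZ$, which contains $M\ZZ^2$. Only finitely many of them meet $\Sigma$; fix one that does. Among the marked quotients with $(d(Q),e(Q))\in\fc$, choose one with $\alpha$ minimal, and subject to this with $\eta$ maximal. This is possible by Lemma \ref{lem-mark}(b). Denote its invariants by $(d_\fc,\alpha_\fc,\eta_\fc)$, and set
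\[\varphi_\fc(d):=\frac{(d-\alpha_\fc)^2}{2\sigma}+\eta_\fc.\]
For every integer $i$, we have
\[\varphi_\fc(d_\fc+iM)-\varphi_\fc(d_\fc)=it_0(d_\fc-\alpha_\fc)+\frac{i^2t_0^2\sigma}2\in M'\ZZ.\]
So $(d,\varphi_\fc(d))\in\fc$ whenever $d\equiv d_\fc\pmod M$. By Lemma \ref{lem-mark}(a) and (c), every $(d,e)\in\fc$ with $d\geq d_\fc$ and $e\leq\varphi_\fc(d)$ lies in $\Sigma$.

Conversely, suppose that a quotient has $(d,e)\in\fc$ with $e>\varphi_\fc(d)$ and $d$ large. By Theorem \ref{thm-structure}(b), it has a marking with $\alpha$ bounded. Then $\eta$ is bounded above, and $\alpha\geq\alpha_\fc$. If $\alpha=\alpha_\fc$, then $\eta\leq\eta_\fc$, and so $e\leq\varphi_\fc(d)$. If $\alpha>\alpha_\fc$, then $\alpha-\alpha_\fc\geq1/n!$, and
\[e-\varphi_\fc(d)=-\frac{(\alpha-\alpha_\fc)(2d-\alpha-\alpha_\fc)}{2\sigma}+\eta-\eta_\fc\]
is negative for large $d$. Both cases are contradictory, and (a) follows.

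For large $d$ in a given class modulo $M$, the maximum in (b) is the largest of finitely many values $\varphi_\fc(d)$. One of these polynomials eventually dominates the others, which proves (b).
\end{proof}

Taking $E=\oh_X$ gives Theorem \ref{intro-macaulay}. If moreover $k=1$ and all $p_i$ vanish, we get Theorem \ref{intro-curves}(b).

\subsection{The optimal linear term}

Here $X$ is again any projective scheme of dimension greater than $k$. By Proposition \ref{prop-gro}, we can define
\[\lambda:=\max\{-\mu(\oh_S)\mid S\subset X\text{ is a }(k+1)\text{-dimensional subvariety of degree }\sigma\}.\]
We call a subvariety attaining this maximum \emph{optimal}.

\begin{theorem}\label{thm-cast}\leavevmode
\begin{enumerate}
\item There is a constant $C$ such that every $k$-dimensional closed subscheme $Z\subset X$ of degree $d$ satisfies
\[e(Z)\leq\frac{d^2}{2\sigma}+\lambda d+C.\]
\item There are such subschemes of arbitrarily large degree with $e(Z)=\frac{d^2}{2\sigma}+\lambda d$.
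\item Fix $C'$. If $\oh_Z$ is pure, $d$ is large and $e(Z)\geq\frac{d^2}{2\sigma}+\lambda d-C'$, then $Z$ is contained in an optimal subvariety.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $E=\oh_X$ and $p_i=0$. Let $Z$ satisfy the inequality in (c), with $d$ large. By Theorem \ref{thm-structure}(b), $\oh_Z$ has a marking with $\alpha$ bounded, on a subvariety $S$. Here $G=\oh_Y$ for a subscheme $Y$ containing $Z$ and $S$. Since $Y$ has dimension $k+1$ and degree $\sigma$, the sheaf $I_S\oh_Y$ has dimension at most $k$. Therefore
\begin{equation}\label{eq-alpha}
\alpha=a_k(S)+d(I_S\oh_Y)\geq-\lambda\sigma.
\end{equation}
By Lemma \ref{lem-mark},
\begin{equation}\label{eq-linear}
e(Z)\leq\frac{d^2}{2\sigma}-\frac\alpha\sigma d+O(1).
\end{equation}
Taking $C'=0$, we get (a) for large $d$. For bounded $d$, it follows from Proposition \ref{prop-gro}(c).

In the situation of (c), \eqref{eq-linear} forces equality in \eqref{eq-alpha}, because $\alpha$ has bounded denominator. So $S$ is optimal and $I_S\oh_Y$ has dimension less than $k$. The same is then true of its quotient $I_S\oh_Z$, which vanishes since $\oh_Z$ is pure.

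Finally, (b) follows from \eqref{eq-on-S} for the hypersurface sections of an optimal subvariety.
\end{proof}

For $k=1$ we have $\lambda=\frac{2\pi-2-\sigma}{2\sigma}$, so this proves Theorem \ref{intro-curves}(a).

\begin{remark}\label{rmk-example}
Let $X=\PP^2\times\PP^1$ and $H=\oh(2,3)$. The surfaces of least degree are the fibres $S=\PP^2\times\{p\}$, with $\sigma=4$ and $a_1(S)=3$. A curve of odd degree has a component that lies in no fibre, and such a component has degree at least $3$. So its markings have $\alpha\geq6$ by \eqref{eq-alpha}. Curves in a fibre, and their unions with a curve $\{x\}\times\PP^1$, now show that
\[\gmax^X(d)=\begin{cases}\frac18d^2-\frac34d+O(1),&d\text{ even},\\[2pt]\frac18d^2-\frac32d+O(1),&d\text{ odd}.\end{cases}\]
\end{remark}

\section{Applications}\label{sec-app}

From now on, $H$ is any ample divisor.

\subsection{Subschemes of codimension two}

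Let $(X,H)$ be a smooth polarised projective variety of dimension $n\geq3$. Let $\sigma$ be the least degree of a prime divisor, and let $\tau$ be the largest value of $S^2.H^{n-2}$ among prime divisors of degree $\sigma$.

\begin{corollary}\label{cor-codim2}
Assume that $K_X\equiv\kappa H$ for some $\kappa\in\QQ$. Then there is a constant $C$ such that every closed subscheme $Z\subset X$ of codimension two and degree $d$ satisfies
\[\ch_3(I_Z).H^{n-3}\leq\frac{d^2+\tau d}{2\sigma}+C.\]
The quadratic and linear coefficients are optimal.
\end{corollary}

\begin{proof}
Take $k=n-2$. Riemann--Roch gives $e(Z)=\ch_3(I_Z).H^{n-3}+\frac\kappa2d$ and $\lambda=\frac\tau{2\sigma}+\frac\kappa2$. Now apply Theorem \ref{thm-cast}.
\end{proof}

Suppose $X$ has Picard number one with ample generator $H$, and let $s>0$ be the least integer such that $sH$ is numerically equivalent to an effective divisor. Then the bound reads $\frac{1}{2sH^n}d^2+\frac s2d+C$.

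\subsection{Vanishing of enumerative invariants}

Let $\kk=\CC$. A Calabi--Yau $n$-fold is a smooth projective variety $X$ with trivial canonical bundle and $H^i(\oh_X)=0$ for $0<i<n$. For $n=3,4$, every ample divisor is effective, by Riemann--Roch, Kodaira vanishing and the inequality $c_2(X).H^{n-2}\geq0$ of \cite{Miy}. So in Picard number one, the ample generator gives $\sigma=\tau=H^n$.

\subsubsection{Curves on Calabi--Yau 3-folds}

Let $\DT_{m,\beta}$ and $\PT_{m,\beta}$ be the virtual counts of subschemes and of stable pairs with curve class $\beta$ and Euler characteristic $m$. Put $\PT(q,t):=1+\sum_{\beta\neq0}\sum_m\PT_{m,\beta}q^mt^\beta$. By \cite{PT,Par,DIW} (see \cite[Section 6.2]{Liu}), the Gopakumar--Vafa invariants satisfy
\begin{equation}\label{eq-gv}
\log\PT(q,t)=\sum_{g\geq0}\sum_{\beta\neq0}\sum_{r\geq1}\GV_{g,\beta}\frac{(-1)^{g-1}}r\big((-q)^{r/2}-(-q)^{-r/2}\big)^{2g-2}t^{r\beta},
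\end{equation}
and for each $\beta$ only finitely many of them are non-zero.

\begin{corollary}\label{cor-cy3}
Let $(X,H)$ be a polarised Calabi--Yau 3-fold. There is a constant $C$ such that for every curve class $\beta$ of degree $d>0$,
\begin{enumerate}
\item $\DT_{m,\beta}=\PT_{m,\beta}=0$ when $m<-\frac{d^2+\tau d}{2\sigma}-C$, and
\item $\GV_{g,\beta}=0$ when $g>\frac{d^2+\tau d}{2\sigma}+C$.
\end{enumerate}
\end{corollary}

\begin{proof}
Let $f(d)=\frac{d^2+\tau d}{2\sigma}+C'$, with $C'\geq0$, be the bound in Corollary \ref{cor-codim2}. If $\oh_X\to F$ is a stable pair with image $\oh_Z$, then $\chi(F)\geq\chi(\oh_Z)\geq-f(d)$. So both moduli spaces are empty for $m<-f(d)$, which gives (a).

Let $f^*(d)$ be the maximum of $\sum_if(d_i)$ over all partitions $d=\sum_id_i$. A partition with largest part $d_1$ has at most $d-d_1+1$ parts, and $\sum_id_i^2\leq d_1d$. Hence
\[\sum_if(d_i)\leq f(d)+(d-d_1)\Big(C'-\frac d{2\sigma}\Big)\leq f(d)+\frac{\sigma C'^2}2,\]
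so $f^*-f$ is bounded.

We show by induction on $d$ that $\GV_{g,\beta}\neq0$ implies $g-1\leq f^*(d)$. The coefficient of $t^\beta$ on the left of \eqref{eq-gv} has order at least $-f^*(d)$ in $q$. By induction, each term on the right with $r\geq2$ has order at least $-rf^*(d/r)\geq-f^*(d)$. The sum of the terms with $r=1$ has order exactly $1-g$, where $g$ is the largest genus with $\GV_{g,\beta}\neq0$. This proves the claim, and (b) follows.
\end{proof}

\subsubsection{Surfaces on Calabi--Yau 4-folds}

Let $(X,H)$ be a polarised Calabi--Yau 4-fold, and let $v=(0,0,\gamma,\beta,m-\gamma.\td_2(X))$ with $d:=\gamma.H^2>0$. For $q\in\{-1,0,1\}$, let $\mathscr P^{(q)}_v(X)$ be the moduli space of $\PT_q$-stable pairs of \cite[Definition 2.1]{BKP}. All we use is that such a pair is a map $\oh_X\to F$ with $\ch(F)=v$ whose cokernel has dimension at most $q$. Let $\sigma'$ be the least degree of a surface in $X$.

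\begin{corollary}\label{cor-cy4}\leavevmode
\begin{enumerate}
\item There is a constant $C$ such that $\mathscr P^{(q)}_v(X)=\varnothing$ for $q\in\{-1,0,1\}$ whenever
\[\beta.H<-\frac{d^2+\tau d}{2\sigma}-C.\]
\item For each $d$ there is a constant $C_d$ such that $\mathscr P^{(q)}_v(X)=\varnothing$ for $q\in\{-1,0\}$ whenever
\[m<-\frac{(\beta.H)^2}{2\sigma'}-C_d(|\beta.H|+1).\]
\end{enumerate}
\end{corollary}

\begin{proof}
Let $\oh_Z\subset F$ be the image of a pair. We have $a_2(F)=a_2(Z)=d$, $a_1(F)=\beta.H$ and $a_0(F)=m$. As the cokernel has dimension at most one,
\[\beta.H\geq a_1(Z)=-\ch_3(I_Z).H,\]
and (a) follows from Corollary \ref{cor-codim2}. If $q\leq0$, then $a_1(Z)=\beta.H$ and $m\geq a_0(Z)$. So (b) follows from Theorem \ref{thm-structure}(a) with $E=\oh_X$, $k=1$, $p_2=d$ and $p_3=p_4=0$.
\end{proof}

\end{document}
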